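\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\MV}{\operatorname{MV}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bfc}{{\boldsymbol{c}}}
\newcommand{\bff}{{\boldsymbol{f}}}
\newcommand{\bft}{{\boldsymbol{t}}}
\newcommand{\bfx}{{\boldsymbol{x}}}
\newcommand{\bfF}{{\boldsymbol{F}}}
\newcommand{\bfsigma}{{\boldsymbol{\sigma}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

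\begin{document}

\title[The converse of the toric Euler-Jacobi theorem]
{A short proof of the converse of the toric Euler-Jacobi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a square system of Laurent polynomials has no zeros at toric infinity, its
global residue vanishes on the monomials interior to the Minkowski sum of its
polytopes. D'Andrea and Dickenstein proved the converse for indecomposable
polytopes, provided that the zeros at infinity are finitely many and lie in the
simplicial part of the toric variety. We give a short proof which needs neither
proviso. It consists in blowing up one zero at infinity and chasing \v{C}ech
cochains through a Koszul complex. The same argument shows that the interior
monomials span the coordinate ring of any zero-dimensional system with such
polytopes and fewer roots than the mixed volume, and that the toric jacobians of
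$n+1$ forms of ample degrees with a common zero lie in the ideal of these forms.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Some history and the aim of this note}

Euler knew that $h/f'$ adds up to zero over the roots of a squarefree polynomial
$f$ whenever $\deg h\le\deg f-2$. Jacobi~\cite{Jac35} found the analogue for two
plane curves, and Khovanskii~\cite{Kho78} the one for sparse systems, which we
now recall.

Let $P_1,\dots,P_n\subset\R^n$ be lattice polytopes with positive mixed volume
$\MV(P_1,\dots,P_n)$, and let $P^\circ$ be the interior of $P=P_1+\dots+P_n$. In
the ring $\C[\bft^{\pm1}]=\C[t_1^{\pm1},\dots,t_n^{\pm1}]$ take
\begin{equation}\label{eq:f}
f_i=\sum_{m\in P_i\cap\Z^n}c_{i,m}\bft^m,\qquad i=1,\dots,n,
\end{equation}
where any of the coefficients may be zero. Write $V_T(\bff)$ for the set of
common zeros in $T=(\C^*)^n$. If it is finite, $\deg V_T(\bff)$ is the number of
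its points counted with multiplicities, and the \emph{global residue} of
$h\in\C[\bft^{\pm1}]$ is the sum of Grothendieck residues
\[
\Res^T_\bff(h)=\sum_{\xi\in V_T(\bff)}\Res_\xi\frac{h\,\theta}{f_1\cdots f_n},
\qquad \theta=\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_n}{t_n}.
\]
We also set $J^T_\bff=\det(t_i\,\partial f_j/\partial t_i)$.

The toric Euler-Jacobi theorem says that if
$\deg V_T(\bff)=\MV(P_1,\dots,P_n)$, that is, if no root has escaped to
infinity, then $\Res^T_\bff(h)=0$ for all $h$ supported in $P^\circ$. It was
proved in~\cite{Kho78} for generic systems and in~\cite{CD97} for multiple
roots. D'Andrea and Dickenstein~\cite{DD26} recently established a converse.
Their proof combines residues on orbifolds~\cite{CCD97}, the codimension theorem
for the Cox ring~\cite{CD05}, and the regularity results and local dual bases of
Bender and Telen~\cite{BT22}. We know of no other proof. Our aim is to give a
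direct one, which uses none of these tools and yields a stronger statement.

\subsection{The converse theorem and two companions}

Some condition on the polytopes is needed, by~\cite[Example~1.2]{DD26}. We use
the one in~\cite[Definition~1.3]{DD26}. For a set of indices $A$, put
$P_A=\sum_{i\in A}P_i$.

\begin{definition}\label{def:indec}
The sequence $P_1,\dots,P_n$ is \emph{indecomposable} if $\dim P_A\ge|A|$ for
every $A$ (equivalently, its mixed volume is positive) and
\begin{equation}\label{eq:indec}
\begin{gathered}
\text{whenever $0<|A|<n$ and $\dim P_A=|A|$,}\\
\text{the relative interior of $P_A$ contains no lattice point.}
\end{gathered}
\end{equation}
\end{definition}

Here is the main result.

\begin{theorem}\label{thm:main}
Let $P_1,\dots,P_n$ be indecomposable, and let $f_1,\dots,f_n$ be as
in~\eqref{eq:f}, with $V_T(\bff)$ finite and nonempty. The following conditions
are equivalent.
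\begin{enumerate}
\item[i)] $\deg V_T(\bff)=\MV(P_1,\dots,P_n)$.
\item[ii)] $\Res^T_\bff(h)=0$ for every $h\in\C[\bft^{\pm1}]$ supported in
$P^\circ$.
\item[iii)] $J^T_\bff$ is not congruent modulo
$\langle f_1,\dots,f_n\rangle\subset\C[\bft^{\pm1}]$ to any Laurent polynomial
supported in $P^\circ$.
\end{enumerate}
\end{theorem}

This contains~\cite[Theorem~1.4]{DD26}, where it is assumed in addition that the
closures of the hypersurfaces $(f_i=0)$ in the toric variety $X_P$ of $P$ meet
in finitely many points, all of them in the simplicial part of $X_P$.

\begin{example}
Let $n=3$, let each $P_i$ be twice the standard simplex, and take
$f_i=\ell t_i-3$ with $\ell=t_1+t_2+t_3$. Then $V_T(\bff)=\{\pm(1,1,1)\}$. The
three closures share a line at infinity in $X_P=\P^3$, so this system is covered
by Theorem~\ref{thm:main} but not by~\cite[Theorem~1.4]{DD26}. Its degree is
$2<8$. Accordingly, as $f_1+f_2+f_3=\ell^2-9$, the jacobian
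$J^T_\bff=2t_1t_2t_3\ell^3$ is congruent to $18t_1t_2t_3\ell$, which is
supported in $P^\circ$.
\end{example}

The implications i)$\Rightarrow$ii)$\Rightarrow$iii) are classical. We obtain
the remaining one from an interpolation statement which does not mention
residues.

\begin{theorem}\label{thm:span}
Let $P_1,\dots,P_n$ be indecomposable, and let $f_1,\dots,f_n$ be as
in~\eqref{eq:f}. If $V_T(\bff)$ is finite and
$\deg V_T(\bff)<\MV(P_1,\dots,P_n)$, then the monomials $\bft^m$ with
$m\in P^\circ\cap\Z^n$ span the vector space
$\C[\bft^{\pm1}]/\langle f_1,\dots,f_n\rangle$.
\end{theorem}

This answers~\cite[Question~7.3]{DD26} affirmatively; see
Remark~\ref{rem:converse}. The method also gives the second main result of that
paper, \cite[Theorem~1.5]{DD26}, again with no finiteness or simpliciality
assumption. The notation is explained in Section~\ref{ssec:jac}.

\begin{theorem}\label{thm:jac}
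Let $F_0,\dots,F_n$ be homogeneous polynomials of ample degrees in the Cox ring
of a complete $n$-dimensional toric variety $X_\Sigma$, having a common zero in
$X_\Sigma$. Then $\langle F_0,\dots,F_n\rangle$ contains the discrete jacobian
$\Delta_{\bfF,\bfsigma}$ of every flag $\bfsigma$ of $\Sigma$. If the degrees
are multiples of one ample degree, it also contains the toric jacobian $J_\bfF$.
\end{theorem}

Thus the hypotheses discussed in~\cite[Question~7.1]{DD26} can be removed from
both theorems. For projective space, the assertion on $J_\bfF$ goes back
to~\cite{Spo89,Vas92}, and a converse of the Euler-Jacobi theorem with arbitrary
zeros at infinity is derived from~\cite{Vas92} in~\cite[Section~7]{DD26}.

The framework of our proof is well known. The Koszul complex twisted by the
canonical sheaf $\omega$ underlies Khovanskii's description of the values taken
by interior polynomials on the roots of a generic system (see~\cite{Kho78}
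and~\cite[Section~3]{Sop07}), the work of Griffiths and Harris on the
Cayley-Bacharach property~\cite{GH78b}, and the codimension theorem~\cite{CD05}.
Zero loci of excess dimension were treated by Li~\cite{Li18} and by Ein and
Lazarsfeld~\cite{EL19}. The latter pass to a log resolution of the excess locus
and divide the equations by the exceptional divisor, in order to prove
Cayley-Bacharach theorems. We use a variant of this device: we blow up a single
common zero, and let the exceptional divisor $E$ modify only the first term of
the complex. This replaces the one obstruction to interpolation,
$H^n(\omega)=\C$, by $H^n(\omega(E))=0$. The complex need not be exact at
infinity, which is why the shape of the zero locus there plays no role.

Section~\ref{sec:basics} lists the standard facts that we quote.
Section~\ref{sec:koszul} introduces the complex and proves two short lemmas
about it. The theorems are deduced in Section~\ref{sec:proofs}, and
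Section~\ref{sec:open} records two questions.

\section{Background on toric varieties and residues}\label{sec:basics}

\subsection{Line bundles from lattice polytopes}\label{ssec:bundles}

Let $I$ be $\{1,\dots,n\}$ or $\{0,\dots,n\}$; the second case is needed only
for Theorem~\ref{thm:jac}. For $i\in I$, let $f_i$ be a Laurent polynomial
supported in a lattice polytope $P_i\subset\R^n$, and assume $\dim P_I=n$. Fix a
\emph{smooth} projective toric variety $X\supset T$ whose fan refines the normal
fan of $P_I$ \cite[Theorem~11.1.9]{CLS11}. Each primitive ray generator $\eta$
of this fan gives a boundary divisor $D_\eta$. For $A\subset I$ set
\[
L_A=\cO_X\Big(-\sum_\eta\min_{m\in P_A}\langle m,\eta\rangle\,D_\eta\Big).
\]
These line bundles are globally generated, they equal $\cO_T$ over $T$, and
$L_A=\bigotimes_{i\in A}L_i$. On each affine toric chart, $L_i$ is generated by
$\bft^m$ for some vertex $m$ of $P_i$ \cite[Chapter~6]{CLS11}. We write $s_i$
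for $f_i$ regarded as a global section of $L_i$, and
\[
Z=\{x\in X:\ s_i(x)=0\text{ for all }i\in I\}.
\]
So $Z\cap T=V_T(\bff)$, and the points of $Z\setminus T$ are the \emph{zeros at
infinity}.

The divisor of $\theta$ is $-\sum_\eta D_\eta$. Hence $\bft^m\theta$ is a
regular section of $\omega_X\otimes L_A$ exactly when
$\langle m,\eta\rangle>\min_{P_A}\langle\cdot,\eta\rangle$ for all $\eta$, and
\begin{equation}\label{eq:sections}
H^0(X,\omega_X\otimes L_A)=\{h\theta:\ h\text{ is supported in }P_A^\circ\},
\end{equation}
the interior being taken in $\R^n$. We quote two classical results. The first
goes back to~\cite{Kho77}.

\begin{theorem}[{\cite[Theorem~9.2.7]{CLS11}}]\label{thm:coh}
The group $H^k(X,L_A^{-1})$ is zero for $k\ne\dim P_A$. For $k=\dim P_A$, its
dimension is the number of lattice points in the relative interior of $P_A$.
\end{theorem}

\begin{theorem}[{\cite[Theorems~A and~B]{Ber75}}]\label{thm:bernstein}
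Let $I=\{1,\dots,n\}$. If the mixed volume is positive and $V_T(\bff)$ is
finite, then $\deg V_T(\bff)\le\MV(P_1,\dots,P_n)$, with equality if and only if
$Z\subset T$.
\end{theorem}

Bernstein phrases the last condition in terms of the face systems of $\bff$
with respect to $P_1,\dots,P_n$. Up to monomial factors, these are the
restrictions of the $s_i$ to the torus orbits in $X\setminus T$.

\subsection{Residues}\label{ssec:res}

We need three facts from~\cite[Chapter~5, \S\S1--2]{GH78a}.
\begin{enumerate}
\item[(R1)] $\Res^T_\bff$ vanishes on $\langle f_1,\dots,f_n\rangle$.
\item[(R2)] The local residue of $df_1\wedge\dots\wedge df_n/(f_1\cdots f_n)$ at
an isolated zero is its multiplicity. Since
$df_1\wedge\dots\wedge df_n=J^T_\bff\theta$, this gives
$\Res^T_\bff(J^T_\bff)=\deg V_T(\bff)$.
\item[(R3)] If $H_1,\dots,H_n$ are effective divisors with finite intersection
on a compact complex $n$-manifold $X$, then the local residues of any global
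section of $\omega_X(H_1+\dots+H_n)$ at the points of $H_1\cap\dots\cap H_n$ add
up to zero.
\end{enumerate}

\subsection{Jacobians of $n+1$ ample divisors}\label{ssec:jac}

This subsection is used only for Theorem~\ref{thm:jac}. Let $\Sigma$ be a
complete fan in $\R^n$ with primitive ray generators $\eta_1,\dots,\eta_N$, and
let $S=\C[x_1,\dots,x_N]$ be the Cox ring of $X_\Sigma$. Let
$F_j\in S_{\alpha_j}$, $0\le j\le n$, where each $\alpha_j$ is the class of an
ample Cartier divisor, and put $\rho=\sum_j\alpha_j-\deg(x_1\cdots x_N)$.

A flag $\bfsigma$ is a chain $\sigma_0\subset\dots\subset\sigma_n$ of cones of
$\Sigma$ with $\dim\sigma_i=i$. For $i\ge1$ let $z_i$ be the product of the
$x_k$ with $\eta_k\in\sigma_i\setminus\sigma_{i-1}$, and let $z_0$ be the
product of the other variables. Every monomial of ample degree is divisible by
some $z_i$ \cite{CCD97,DK05}. So we can write $F_j=\sum_{i=0}^nF_{ij}z_i$ with
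$F_{ij}$ of degree $\alpha_j-\deg z_i$. For any such choice, the \emph{discrete
jacobian} is $\Delta_{\bfF,\bfsigma}=\det(F_{ij})\in S_\rho$.

Suppose that $\alpha_j=k_j\alpha$ with $\alpha$ ample and Cartier, and number
the rays so that $d=\det(\eta_1,\dots,\eta_n)\neq0$. The \emph{toric
jacobian}~\cite{CDS98} is the element $J_\bfF\in S_\rho$ such that
\begin{equation}\label{eq:JF}
d\,x_{n+1}\cdots x_N\,J_\bfF=\det\begin{pmatrix}
k_0F_0&\cdots&k_nF_n\\
\partial F_0/\partial x_1&\cdots&\partial F_n/\partial x_1\\
\vdots&&\vdots\\
\partial F_0/\partial x_n&\cdots&\partial F_n/\partial x_n
\end{pmatrix}.
\end{equation}

\section{The Koszul complex at a common zero}\label{sec:koszul}

Keep the notation of Section~\ref{ssec:bundles}. Throughout this section we
assume that~\eqref{eq:indec} holds for the subsets $A$ of $I$, and we fix a
point $p\in Z$.

Let $\pi\colon Y\to X$ be the blow-up of $p$, and let $E=\pi^{-1}(p)$ be the
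exceptional divisor (if $n=1$, then $Y=X$ and $E=p$). We keep the names $L_A$
and $s_i$ for their pullbacks to $Y$. Since $X$ is smooth, we have
$\pi_*\cO_Y=\cO_X$, $R^k\pi_*\cO_Y=0$ for $k>0$, and $\pi_*\omega_Y=\omega_X$
(see for instance \cite[Theorem~5.10]{KM98}). By the projection formula,
\eqref{eq:sections} and Theorem~\ref{thm:coh} remain true with $Y$ in place of
$X$.

Let $e_A$, $A\subset I$, be the usual basis of the exterior algebra on symbols
$e_i$, $i\in I$. Define
\[
\cK^0=\omega_Y(E),\qquad
\cK^k=\bigoplus_{|A|=k}(\omega_Y\otimes L_A)\,e_A\quad(k\ge1),\qquad
\partial=\Big(\sum_{i\in I}s_ie_i\Big)\wedge{-}\,,
\]
and $\cK^k=0$ for $k<0$. Because $s_i(p)=0$, the section $s_i$ vanishes along
$E$, so multiplication by $s_i$ does send $\omega_Y(E)$ into
$\omega_Y\otimes L_i$. Thus $(\cK^\bullet,\partial)$ is a complex. It is the
Koszul complex of the $s_i$, twisted by $\omega_Y$, with an enlarged first term.

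\begin{lemma}\label{lem:vanishing}
$H^q(Y,\cK^{n-q})=0$ for $1\le q\le n$.
\end{lemma}

\begin{proof}
We use Serre duality. The dual of $H^n(Y,\cK^0)$ is $H^0(Y,\cO_Y(-E))=0$. For
$0<k<n$, the dual of $H^{n-k}(Y,\cK^k)$ is $\bigoplus_{|A|=k}H^k(Y,L_A^{-1})$,
which is zero by Theorem~\ref{thm:coh} and~\eqref{eq:indec}.
\end{proof}

Given an affine open cover $U_0,\dots,U_r$ of $Y$, let
\[
C^q(\cK^k)=\prod_{j_0<\dots<j_q}\cK^k(U_{j_0}\cap\dots\cap U_{j_q})
\]
be the group of \v{C}ech cochains. The \v{C}ech differential $\delta$ commutes
with $\partial$, and its cohomology is $H^q(Y,\cK^k)$
\cite[Theorem~III.4.5]{Har77}. A \emph{staircase} is a sequence of cochains
$u_q\in C^q(\cK^{n-q})$, $q\ge0$, such that
\[
\delta u_q=\partial u_{q+1}\qquad\text{for all }q\ge0.
\]
In particular $\delta u_n=0$, as $u_{n+1}=0$.

\begin{lemma}\label{lem:descent}
For every staircase there are $w\in H^0(Y,\cK^n)$ and $v\in C^0(\cK^{n-1})$ such
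that $u_0=w+\partial v$.
\end{lemma}

\begin{proof}
For $q=n,n-1,\dots,0$ we find $v_q\in C^q(\cK^{n-q-1})$ with
$\delta(u_q-\partial v_q)=0$. Start with $v_n=0$. Given $v_q$ with $q\ge1$,
Lemma~\ref{lem:vanishing} provides $v_{q-1}$ such that
$\delta v_{q-1}=u_q-\partial v_q$, and then
\[
\delta(u_{q-1}-\partial v_{q-1})=\partial u_q-\partial(u_q-\partial v_q)=0.
\]
Finally, the $0$-cocycle $w=u_0-\partial v_0$ is a global section.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Interpolation and the converse theorem}

Here $I=\{1,\dots,n\}$, so that $\cK^n=\omega_Y\otimes L_I$ and $\cK^{n+1}=0$.

\begin{proof}[Proof of Theorem~\ref{thm:span}]
By Theorem~\ref{thm:bernstein} there is a point $p\in Z\setminus T$, to which we
apply Section~\ref{sec:koszul}. As $p\notin T$, the torus is an affine open
subset of $Y$. The set $V=V_T(\bff)$ is finite, hence closed in $Y$. Take
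$U_0=T$, and let $U_1,\dots,U_r$ be affine open sets with union $Y\setminus V$.

Let $C_0^q(\cK^k)\subset C^q(\cK^k)$ consist of the cochains whose components
vanish unless $j_0=0$. Both $\delta$ and $\partial$ preserve this condition. We
claim that for $q\ge1$ the sequence
\begin{equation}\label{eq:row}
0\to C_0^q(\cK^0)\xrightarrow{\ \partial\ }C_0^q(\cK^1)
\xrightarrow{\ \partial\ }\cdots\xrightarrow{\ \partial\ }C_0^q(\cK^n)\to0
\end{equation}
is exact. Indeed, each $U=U_0\cap U_{j_1}\cap\dots\cap U_{j_q}$ is an affine
open subset of $T\setminus V$. So $\cK^\bullet(U)$ is the Koszul complex of
$f_1,\dots,f_n$ over $\cO(U)$, and $\sum_ib_if_i=1$ for some $b_i\in\cO(U)$.
Contraction with $(b_1,\dots,b_n)$ is a homotopy between the identity of this
complex and zero, which proves the claim.

Now let $g\in\C[\bft^{\pm1}]$, and put
$u_0=(g\theta,0,\dots,0)\in C_0^0(\cK^n)$. We extend $u_0$ inductively to a
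staircase with $u_q\in C_0^q(\cK^{n-q})$. Once $u_0,\dots,u_q$ are chosen, we
have $\partial\delta u_q=0$: for $q=0$ because $\cK^{n+1}=0$, and for $q\ge1$
because $\delta\partial u_q=\delta\delta u_{q-1}=0$. The exactness
of~\eqref{eq:row} for $q+1$ then gives $u_{q+1}$ with
$\partial u_{q+1}=\delta u_q$.

By Lemma~\ref{lem:descent} and~\eqref{eq:sections}, we have
$u_0=h\theta+\partial v$ with $h$ supported in $P^\circ$. The component of this
equality on $U_0=T$ reads
\[
g=h+\sum_{i=1}^ng_if_i,\qquad g_i\in\C[\bft^{\pm1}].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
i)$\Rightarrow$ii). No $f_i$ is zero, since $V_T(\bff)$ is finite and nonempty.
Let $H_i$ be the divisor of $s_i$ on $X$. By Theorem~\ref{thm:bernstein},
$H_1\cap\dots\cap H_n=V_T(\bff)$. If $h$ is supported in $P^\circ$, then
$h\theta/(f_1\cdots f_n)$ is a global section of $\omega_X(H_1+\dots+H_n)$
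by~\eqref{eq:sections}, and (R3) gives $\Res^T_\bff(h)=0$.

ii)$\Rightarrow$iii). By (R1) and (R2), every $h$ congruent to $J^T_\bff$
satisfies $\Res^T_\bff(h)=\deg V_T(\bff)>0$. So it is not supported in
$P^\circ$.

iii)$\Rightarrow$i). If i) fails, then $\deg V_T(\bff)<\MV(P_1,\dots,P_n)$ by
Theorem~\ref{thm:bernstein}. By Theorem~\ref{thm:span}, $J^T_\bff$ is then
congruent to a polynomial supported in $P^\circ$.
\end{proof}

\begin{remark}\label{rem:converse}
As observed in~\cite[Section~7]{DD26}, the implication in
Theorem~\ref{thm:span} can be reversed. If the interior monomials span the
quotient, then $V_T(\bff)$ is finite, and either it is empty or iii) fails. In
both cases its degree is smaller than the mixed volume.
\end{remark}

\subsection{Jacobians and common zeros}

Now $I=\{0,\dots,n\}$. This time we build the staircase for indeterminate
coefficients, and then specialize it.

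\begin{proof}[Proof of Theorem~\ref{thm:jac}]
Let $H\in S_\rho$ be $\Delta_{\bfF,\bfsigma}$ or $J_\bfF$. We first pass to
Laurent polynomials. Represent $\alpha_i$ by an invariant divisor with
coefficient vector $a_i\in\Z^N$. Its polytope $P_i$ is an $n$-dimensional
lattice polytope with normal fan $\Sigma$, so~\eqref{eq:indec} holds vacuously.
Under the substitution $\bft^m=\prod_kx_k^{\langle m,\eta_k\rangle}$ we have
$F_i=\bfx^{a_i}f_i$, with $f_i$ supported in $P_i$. Likewise, for $A\subset I$,
multiplication by $\prod_{i\in A}\bfx^{a_i}/(x_1\cdots x_N)$ identifies the
Laurent polynomials supported in $P_A^\circ$ with the elements of $S$ of degree
$\sum_{i\in A}\alpha_i-\deg(x_1\cdots x_N)$. Let $h$, supported in $P_I^\circ$,
correspond to $H$. It suffices to show that
\begin{equation}\label{eq:goal}
h=\sum_{i\in I}g_if_i,\qquad\text{with $g_i$ supported in }
P_{I\setminus\{i\}}^\circ.
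\end{equation}
The map $X\to X_\Sigma$ is onto, so the common zero of the $F_i$ lifts to a
point $p\in Z$, and Section~\ref{sec:koszul} applies.

Replace the coefficients of the $f_i$ by indeterminates $\bfc=(c_{i,m})$,
$m\in P_i\cap\Z^n$, and call $\bfc^0$ their given values. This produces
$\tilde f_i$, $\tilde F_i$ and $\tilde s_i$. The formulas of
Section~\ref{ssec:jac} give an element $\tilde H\in S_\rho\otimes\C[\bfc]$ which
specializes to $H$. (For $\Delta_{\bfF,\bfsigma}$, take any homogeneous
decomposition $\tilde F_j=\sum_i\tilde F_{ij}z_i$, and add
$F_{ij}-\tilde F_{ij}|_{\bfc=\bfc^0}$ to $\tilde F_{ij}$.) Moreover, $\tilde H$
vanishes at each common zero $(\bfx,\bfc)$ of the $\tilde F_i$ with
$\bfx\in(\C^*)^N$. Indeed, at such a point the matrix $(\tilde F_{ij})$
annihilates the nonzero row vector $(z_0,\dots,z_n)$, and the first row
in~\eqref{eq:JF} is zero. Since $(\C^*)^N\to T$ is onto, the corresponding
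Laurent polynomial $\tilde h$ vanishes at each common zero $(\bft,\bfc)$ of the
$\tilde f_i$ with $\bft\in T$.

Let $\tilde\cK^k=\bigoplus_{|A|=k}(\omega_Y\otimes L_A)e_A\otimes_\C\C[\bfc]$,
$0\le k\le n+1$, be the twisted Koszul complex of the $\tilde s_i$, whose first
term is \emph{not} enlarged. Cover $Y$ by finitely many affine open sets, each
trivializing $\omega_Y$ and lying over an affine toric chart of $X$. On any
intersection $U$ of these sets, $L_i$ is generated by a monomial $\bft^{m_i}$
with $m_i$ a vertex of $P_i$, and in this trivialization
\[
\tilde s_i=c_{i,m_i}+\sum_{m\ne m_i}c_{i,m}\bft^{m-m_i}\in\cO(U)[\bfc].
\]
So $\tilde s_0,\dots,\tilde s_n$ can replace $c_{0,m_0},\dots,c_{n,m_n}$ as
variables of this polynomial ring over $\cO(U)$. This has two consequences.
First, they form a regular sequence, so $\tilde\cK^\bullet(U)$ is exact in
degrees $\le n$. Second, their zero scheme is the product of $U$ with an affine
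space. It is therefore integral, and $\tilde h\theta$ vanishes on it, since it
vanishes on the dense part lying over $T\setminus\{p\}$. Hence
$\tilde h\theta\in\partial\tilde\cK^n(U)$.

Choose $\tilde u_0\in C^0(\tilde\cK^n)$ with $\partial\tilde u_0=\tilde h\theta$.
As $\tilde h\theta$ is a global section, $\partial\delta\tilde u_0=0$. By
exactness, $\tilde u_0$ extends to a staircase in $\tilde\cK^\bullet$, just as
in the proof of Theorem~\ref{thm:span}. Setting $\bfc=\bfc^0$ and using the
inclusion $\omega_Y\subset\omega_Y(E)$, we get a staircase in $\cK^\bullet$ with
$\partial u_0=h\theta$. Lemma~\ref{lem:descent} now yields
$w\in H^0(Y,\cK^n)$ with $\partial w=h\theta$. In view of~\eqref{eq:sections},
this is~\eqref{eq:goal}.
\end{proof}

\section{Open questions}\label{sec:open}

Condition~\eqref{eq:indec} enters only through Lemma~\ref{lem:vanishing}.
By~\cite[Example~1.2]{DD26} it cannot simply be omitted, but we have not
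examined whether it is needed for each particular sequence of polytopes.

\begin{question}
Suppose that $P_1,\dots,P_n$ have positive mixed volume and
violate~\eqref{eq:indec}. Is there always a system~\eqref{eq:f}, with
$V_T(\bff)$ finite and nonempty, which satisfies ii) but not i)?
\end{question}

The proof of Theorem~\ref{thm:span} produces an interior representative through
a sequence of choices.

\begin{question}
Is there a closed formula for a representative of $J^T_\bff$ supported in
$P^\circ$, in terms of the coefficients of $\bff$ and of one zero at infinity?
\end{question}

\end{document}
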